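# A necessary and sufficient condition for the survival of multitype branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the probability that a branching process with countably many types survives in a set is within a factor 4 of a capacity built from truncated means and covariances. No assumption is made on the process, and the factor 4 is optimal. Under mild conditions the capacity is comparable to the conductance of an explicit electrical network, so that the mean matrix decides survival and strong survival. We also determine the exact order on offspring laws that preserves recurrence and transience of sets. Finally, we prove the conjecture of Braunsteins and Hautphenne that a continuum of fixed points joins the global and partial extinction probabilities.

## 1. Introduction

### Setting

Let $X$ be a countable set of types. An individual of type $w$ has a random finite litter $\xi=(\xi(y))_{y\in X}$, whose law depends on $w$. Different individuals reproduce independently. We write $N$ for the size of the litter and $y_1,\dots,y_N$ for the types in it. The mean matrix is $M(w,y)=\mathbb E_w\xi(y)$. The process has *independent diffusion* if, given $N$, the $y_i$ are i.i.d. with law $P(w,\cdot)$ for a transition matrix $P$.

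Under $\mathbb P_x$ the process starts from one individual of type $x$. Let $\mathcal S(A)$ be the event that infinitely many individuals have type in $A$, and put
$$u_A(x)=\mathbb P_x(\mathcal S(A))=1-q(x,A).$$
There is *survival in $A$* if $u_A(x)>0$, *global survival* if $u_X(x)>0$, and *strong survival in $A$* if $u_A(x)=u_X(x)>0$.

The generating function is $G(z)(w)=\mathbb E_w\prod_i z(y_i)$, and we set $Hu=1-G(1-u)$. Both maps are monotone on $[0,1]^X$ and continuous for pointwise convergence. Also $Hu_A=u_A$.

### What was known

**When does the process survive?** Global survival from $x$ is equivalent to the existence of $z$ with $G(z)\le z$ and $z(x)<1$, and the mean matrix alone does not decide it [Z]. Criteria in terms of moments were known for special classes:

- single-type processes in varying environment, under regularity assumptions (Agresti [A], Lyons [L92], Kersting [K]);
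- finitely many types in varying environment, under uniformity assumptions [DHKP];
- lower Hessenberg processes, under second moment conditions [BH19];
- processes that project onto finitely many types [Z].

The lack of a general criterion for global and strong survival is discussed in [BH19, §1].

**How does survival depend on the offspring law?** Hutchcroft [H] proved monotonicity in the *germ order*, and Bertacchi and Zucca [BZ24] extended this to general processes. The germ order is only a sufficient condition for comparison. For the related notion of polar sets of rays, Pemantle and Peres [PP] showed that finite variance laws with the same mean are equivalent. Pemantle [P] showed that finite variance is needed there.

**What are the fixed points of $G$?** In the irreducible case let $q=q(\cdot,X)$, and let $\tilde q=q(\cdot,\{y\})$, which does not depend on $y$. Braunsteins and Hautphenne proved that lower Hessenberg processes have a continuum of fixed points between $q$ and $\tilde q$ when these differ [BH19]. They conjectured that this holds more generally [BH20, Conjecture 5.1]. It was shown in [BBHZ] that no fixed point lies strictly between $\tilde q$ and $1$, and the continuum was left open. See also [TZ].

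We answer all three questions.

### The criterion

A *path* is a sequence of types $\alpha=(x_0,\dots,x_k)$ with $x_0=x$. It has length $|\alpha|=k$ and endpoint $\bar\alpha=x_k$, and $\alpha y$ is its extension by $y$. The path of an individual lists the types along its ancestral line, ending with its own.

Let $\Gamma_n(A)$ be the set of paths that end at their first visit to $A$ at a time $\ge n$. Thus $\Gamma_n(X)$ consists of the paths of length $n$. These sets are prefix-free: no member is a proper prefix of another.

A *flow* on a prefix-free set $\Gamma$ is a probability measure $\theta$ on $\Gamma$ carried by paths of bounded length. We write $\theta(\alpha)$ for the mass of the paths that have $\alpha$ as a prefix.

A *pruning* $\pi$ deletes some children from each litter, independently for different parents. The rule may be random, and may depend on the litter and on the type and generation of the parent. Write $\xi_\alpha$ for the pruned litter of an individual with path $\alpha$. We require that $M_\alpha(y):=\mathbb E\xi_\alpha(y)$ be finite. The expected number of individuals with path $\alpha$ in the pruned process is $m_\pi(\alpha)$, where
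$$m_\pi((x))=1,\qquad m_\pi(\alpha y)=m_\pi(\alpha)M_\alpha(y).$$

The *energy* of a flow on $\Gamma$ is
$$\mathcal E_\pi(\theta)=1+\sum_{\alpha\notin\Gamma}\frac1{m_\pi(\alpha)}\operatorname{Var}\Big(\sum_y\theta(\alpha y)\frac{\xi_\alpha(y)}{M_\alpha(y)}\Big).\tag{1}$$
Paths of zero mass are omitted from both sums, and the energy is infinite if $\theta$ charges a path with $m_\pi=0$. The energy depends only on the means and covariances of the pruned litters. Define
$$\operatorname{Cap}_x(A)=\inf_n\ \sup\big\{1/\mathcal E_\pi(\theta):\ \pi\text{ a pruning},\ \theta\text{ a flow on }\Gamma_n(A)\big\},$$
with $\sup\emptyset=0$.

**Theorem A.** *For every branching process, every $x\in X$ and every $A\subseteq X$,*
$$\operatorname{Cap}_x(A)\le u_A(x)\le4\operatorname{Cap}_x(A).\tag{2}$$
*Neither constant can be improved. Moreover:*

*(a) There is global survival from $x$ if and only if the series (1), taken over all finite paths, converges for some generation-independent pruning and for the law $\theta$ of some time-homogeneous Markov chain started at $x$.*

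*(b) $u_A\equiv u_X$ if and only if $\operatorname{Cap}_y(X)\le4\operatorname{Cap}_y(A)$ for all $y$.*

*(c) With independent diffusion, it suffices throughout to use prunings that replace $N$ by $N\wedge k$, where $k$ depends on the type and generation.*

Thus the truncated second moment method always detects survival. Even for one type, this removes the regularity assumption from Kersting's criterion, at the price of a truncation.

**Corollary A′.** *A branching process in varying environment, with arbitrary offspring variables $N_0,N_1,\dots$, survives with positive probability if and only if there are integers $k_n\ge1$ such that the variables $Y_n=N_n\wedge k_n$ have positive means and*
$$\sum_{n\ge0}\frac{\operatorname{Var}Y_n}{(\mathbb EY_n)^2\prod_{j<n}\mathbb EY_j}<\infty .$$

This is Theorem A(a),(c) with the generation as the type.

For the usual models no pruning is needed. For $t\in[0,1]^X$ let
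$$F_r=\mathbb E_w\sum t(y_{i_1})\cdots t(y_{i_r}),$$
where the sum is over ordered $r$-tuples of distinct indices. Consider the following conditions, with constants $K\ge1$ and $\delta>0$.

- **(R)** $\mathbb E_wN^2<\infty$ and $F_3\le KF_2(1+F_1)$ for all $w$ and $t$.
- **(D)** $\mathbb P_w(N=0)\ge\delta$ for all $w$.
- **(V)** $\mathbb E_w[N\xi(y)]\le KM(w,y)$ for all $w,y$.

Uniformly bounded litters satisfy (R) and (V). With independent diffusion, (R) follows from Kersting's condition $\mathbb E[N(N-1)(N-2)]\le K\,\mathbb E[N(N-1)](1+\mathbb EN)$, which covers Poisson, binomial and geometric laws with arbitrary parameters. The generation process of a continuous-time branching random walk with bounded total birth rates and unit death rate satisfies all three conditions.

When $M$ has finite entries, let $m(\alpha)=\prod_{i=1}^{|\alpha|}M(x_{i-1},x_i)$ and define
$$\mathcal R(\theta)=\sum_\alpha\frac{\theta(\alpha)^2}{m(\alpha)},\qquad \mathcal C_x(A)=\inf_n\ \sup\{1/\mathcal R(\theta):\theta\text{ a flow on }\Gamma_n(A)\}.$$
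Regard the tree of paths as an electrical network in which the edge entering $\alpha$ has conductance $m(\alpha)$. Then $\mathcal R(\theta)-1$ is the usual energy of the unit flow $\theta$. So $\mathcal C_x(X)>0$ means that the effective resistance from the root to level $n$ stays bounded.

**Theorem B.** *Suppose that $M$ has finite entries.*

*(a) Under (R), the bounds (2) and Theorem A(a) hold without pruning, with $4$ replaced by $2K+4$.*

*(b) Under (V), $u_A(x)\ge\mathcal C_x(A)/K$. Under (D), $u_A(x)\le(4/\delta)\,\mathcal C_x(A)$.*

**Corollary B′.** *Suppose that $M$ has finite entries.*

*(a) Among processes satisfying (D) and (V), the mean matrix determines, for all $x$ and $A$, whether there is survival in $A$ and whether there is strong survival in $A$.*

*(b) Under (D), the process dies out if $\sum_n1/\mathbb E_xZ_n=\infty$, where $Z_n$ is the size of generation $n$.*

*(c) Consider processes with mean matrices $\lambda M$, $\lambda>0$, each satisfying (V). The critical value for survival in $A$ from $x$ is $\inf\{\lambda:\operatorname{cut}(\lambda)>0\}$, where*
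$$\operatorname{cut}(\lambda)=\inf_n\inf_\Pi\sum_{\alpha\in\Pi}\lambda^{|\alpha|}m(\alpha)$$
*and $\Pi$ ranges over the sets of paths containing a prefix of every member of $\Gamma_n(A)$.*

For continuous-time walks with bounded total rates, part (c) expresses the critical values $\lambda(x,A)$ of [BZ26] through a weighted form of Lyons' branching number [L90].

### The exact order

Let $\mu,\nu$ be offspring laws on $\mathbb N$ with means $\bar\mu,\bar\nu\in(1,\infty]$. As in [H], combine each with independent diffusion by the same transition matrix. Call $A$ *transient* if $u_A\equiv0$ and *recurrent* if $u_A\equiv u_X$.

Put $\Phi_\mu(s)=1-\sum_k\mu(k)(1-s)^k$. Let $\beta_\mu(p)$ be the probability that the root of a $\mu$-Galton–Watson tree lies in an infinite cluster of bond percolation with parameter $p$.

**Theorem C.** *The following are equivalent.*

1. *For every countable Markov chain, every $\mu$-transient set is $\nu$-transient.*
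2. *For every countable Markov chain, every $\nu$-recurrent set is $\mu$-recurrent.*
3. *No countable Markov chain has a set that is $\nu$-recurrent and $\mu$-transient.*
4. *There is a continuous convex $\psi:[0,1]\to[0,1]$, vanishing exactly at $0$, with $\Phi_\mu\circ\psi\ge\psi\circ\Phi_\nu$.*

*If $\sum_k\nu(k)k\log k<\infty$, they are also equivalent to each of the following.*

5. *For some $c>0$, $\beta_\mu(p)\ge c\beta_\nu(p)$ for all $p\in[0,1]$.*
6. *For some $\varepsilon\in(0,1]$, $\Phi_\mu(\varepsilon s)\ge\varepsilon\Phi_\nu(s)$ for all $s\in[0,1]$.*

### Fixed points

Here we make the usual *non-singularity* assumption: each communicating class contains a type whose number of children in that class is not almost surely one. Let
$$\mathrm{Fix}=\{z\in[0,1]^X:G(z)=z\},$$
with the product topology. For $z\in\mathrm{Fix}$ put
$$\Lambda(z)=\{y:\ q(y,\{y\})<1\text{ and }z(y)<1\}.$$

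**Theorem D.** *Two fixed points $z,z'$ lie in the same connected component of $\mathrm{Fix}$ if and only if $\Lambda(z)=\Lambda(z')$. In that case a continuous curve in $\mathrm{Fix}$ joins them, and it can be chosen nondecreasing if $z\le z'$. Consequently:*

*(a) For every irreducible process, a nondecreasing curve of fixed points joins $q$ to $\tilde q$, and for all $x$,*
$$\{z(x):z\in\mathrm{Fix}\}=[q(x),\tilde q(x)]\cup\{1\}.$$

*(b) If $\mathrm{Fix}$ is finite, every fixed point has the form $q(\cdot,A)$.*

## 2. Proof of Theorem A

The idea of building a flow of small energy from hitting probabilities comes from [L92] and [BPP]. The reciprocal form of (4) below is familiar from [A] and [K]. The additional ingredient is Lemma 3, which shows that pruning always achieves (4) with a universal constant.

Fix a pruning and a flow $\theta$ on $\Gamma$ that charges only paths with $m_\pi>0$. For $\alpha\notin\Gamma$ with $\theta(\alpha)>0$, put
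$$a_\alpha(y)=\frac{\theta(\alpha y)}{\theta(\alpha)M_\alpha(y)},$$
with $a_\alpha(y)=0$ if $\theta(\alpha y)=0$.

Give a weight to each individual of the pruned process whose path $\alpha$ has positive mass. The weight is $1$ if $\alpha\in\Gamma$. Otherwise it is $\sum_ia_\alpha(y_i)W_i$, where the $W_i$ are the weights of its retained children. Let $W_\alpha$ have the law of this weight. Backward induction gives $\mathbb EW_\alpha=1$, and conditioning on the litter gives
$$\mathbb EW_\alpha^2=\sum_yM_\alpha(y)a_\alpha(y)^2\,\mathbb EW_{\alpha y}^2+\mathbb E\sum_{i\ne j}a_\alpha(y_i)a_\alpha(y_j).\tag{3}$$

**Lemma 1.** *We have $\mathbb EW_{(x)}^2=\mathcal E_\pi(\theta)$. With probability at least $1/\mathcal E_\pi(\theta)$, some individual has its path in $\Gamma$.*

*Proof.* The conditional variance formula gives
$$\operatorname{Var}W_\alpha=\operatorname{Var}\Big(\sum_ya_\alpha(y)\xi_\alpha(y)\Big)+\sum_yM_\alpha(y)a_\alpha(y)^2\operatorname{Var}W_{\alpha y}.$$
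Multiply by $\theta(\alpha)^2/m_\pi(\alpha)$. The coefficient of $\operatorname{Var}W_{\alpha y}$ becomes $\theta(\alpha y)^2/m_\pi(\alpha y)$, so iterating from the root yields (1). The second assertion follows from $1=(\mathbb EW_{(x)})^2\le\mathbb P(W_{(x)}>0)\,\mathbb EW_{(x)}^2$. ∎

**Lemma 2.** *Let $\Gamma$ be a prefix-free set of paths of bounded length, and let $C\ge1$. Let $u$ be a $[0,1]$-valued function on paths, supported on the prefixes of members of $\Gamma$, with $u((x))>0$. Summing over the pruned litter, put*
$$b_\alpha=\mathbb E\sum_iu(\alpha y_i),\qquad c_\alpha=\mathbb E\sum_{i\ne j}u(\alpha y_i)u(\alpha y_j).$$
*Suppose that whenever $\alpha\notin\Gamma$ and $u(\alpha)>0$, we have $0<b_\alpha<\infty$ and*
$$\frac1{u(\alpha)}\ge\frac1{b_\alpha}+\frac{c_\alpha}{Cb_\alpha^2}.\tag{4}$$
*Then the flow defined by $\theta(\alpha y)=\theta(\alpha)M_\alpha(y)u(\alpha y)/b_\alpha$ has energy at most $C/u((x))$.*

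*Proof.* We show by backward induction that $\mathbb EW_\alpha^2\le C/u(\alpha)$ when $\theta(\alpha)>0$. On $\Gamma$ the left side is $1$. Elsewhere $a_\alpha(y)=u(\alpha y)/b_\alpha$ for every type $y$ that can occur, so (3) and (4) give
$$\mathbb EW_\alpha^2\le\frac C{b_\alpha}+\frac{c_\alpha}{b_\alpha^2}\le\frac C{u(\alpha)}.$$
Now apply Lemma 1. ∎

**Lemma 3.** *Let $t_1,\dots,t_N\in[0,1]$ and $S_j=t_1+\dots+t_j$. Let $k$ be the first index with $S_k\ge2$, or $k=N$ if there is none. Then*
$$1-\prod_{i\le N}(1-t_i)\le\sum_{i\le k}t_i-\frac14\sum_{\substack{i,j\le k\\ i\ne j}}t_it_j .$$

*Proof.* Let $B_j$ be the right side with $j$ in place of $k$. Then
$$B_j\ge S_j-S_j^2/4,\qquad B_{j+1}=B_j+t_{j+1}(1-S_j/2).$$
Suppose $S_k\ge2$, and write $S=S_{k-1}<2$. Since $t_k\ge2-S$,
$$B_k\ge S-\frac{S^2}4+\frac{(2-S)^2}2=1+\frac{(2-S)^2}4\ge1,$$
which suffices.

Otherwise $k=N$ and all $S_j<2$, so $B_j\ge S_j/2$. Put $p_j=1-\prod_{i\le j}(1-t_i)$. We have $p_0=B_0=0$. If $p_j\le B_j$, then
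$$p_{j+1}=p_j+t_{j+1}(1-p_j)\le B_j+t_{j+1}(1-B_j)\le B_{j+1}.\qquad∎$$

The next lemma is essentially in [BBHZ].

**Lemma 4.** *If $u_A(y)\le Cu_B(y)$ for all $y$ accessible from $x$, then $\mathcal S(A)\subseteq\mathcal S(B)$ up to a $\mathbb P_x$-null set.*

*Proof.* Let $x_v$ be the type of individual $v$, and let $\mathcal F_n$ be generated by generations $0,\dots,n$. By Lévy's 0–1 law, almost surely on $\mathcal S(B)^c$,
$$\prod_{|v|=n}(1-u_B(x_v))=\mathbb P_x(\mathcal S(B)^c\mid\mathcal F_n)\to1.$$
On this event $\sum_{|v|=n}u_B(x_v)\to0$. Hence $\mathbb P_x(\mathcal S(A)\mid\mathcal F_n)\le\sum_{|v|=n}u_A(x_v)\to0$ there. Apply Lévy's law again. ∎

**Proof of (2).** Let $p_n$ be the probability that some individual has its path in $\Gamma_n(A)$. Generations are finite, so $p_n\downarrow u_A(x)$. Lemma 1 gives the lower bound.

For the upper bound, fix $n\le L$ and let $\Gamma$ consist of the members of $\Gamma_n(A)$ of length at most $L$. Let $f_k(w)$ be the probability that an individual of type $w$ in generation $k$ has a descendant, possibly itself, with type in $A$ and generation in $[n,L]$. Put $u(\alpha)=f_{|\alpha|}(\bar\alpha)$ on prefixes of members of $\Gamma$, and $u=0$ elsewhere. If $\alpha$ is a proper prefix and $|\alpha|=k$, then
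$$u(\alpha)=Hf_{k+1}(\bar\alpha),\qquad u(\alpha y)=f_{k+1}(y).$$

Prune the litters of generation $k<L$ as follows. List the children in a fixed order and set $t_i=f_{k+1}(y_i)$. Keep the initial segment specified in Lemma 3, and discard any child with $t_i=0$. The retained $t_i$ sum to at most $3$, so $b_\alpha$ and all $M_\alpha(y)$ are finite. In generations $k\ge L$, delete all children.

Taking expectations in Lemma 3 gives $u(\alpha)\le b_\alpha-c_\alpha/4$. If $u(\alpha)>0$, it follows that
$$\frac1{u(\alpha)}\ge\frac1{b_\alpha}\Big(1-\frac{c_\alpha}{4b_\alpha}\Big)^{-1}\ge\frac1{b_\alpha}+\frac{c_\alpha}{4b_\alpha^2}.$$
If $f_0(x)>0$, Lemma 2 provides a flow on $\Gamma_n(A)$ with $1/\mathcal E_\pi(\theta)\ge f_0(x)/4$. As $L\to\infty$ we have $f_0(x)\uparrow p_n\ge u_A(x)$. This proves (2).

**Proof of (a).** If the series converges, apply Lemma 1 to the marginals of $\theta$ on $\Gamma_n(X)$.

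Conversely, suppose $u_X(x)>0$. Since $Hu_X=u_X$, we may repeat the construction with $\Gamma=\Gamma_n(X)$ and every $f_k$ replaced by $u_X$. The pruning rule and the transition probabilities of $\theta$ then depend neither on the generation nor on $n$. Every partial sum of (1) is at most $4/u_X(x)$.

**Proof of (b).** Necessity follows from (2). Conversely, the capacity inequality gives $u_X\le16u_A$, and Lemma 4 applies.

**Proof of (c).** With independent diffusion, $Hf(w)=\mathbb E_w[1-(1-s)^N]$, where $s=Pf(w)$. If $s>0$, keep $Y=N\wedge\lceil2/s\rceil$ children, chosen without regard to type. If $s=0$, any finite truncation will do. Then $b_\alpha=s\,\mathbb EY$ and $c_\alpha=s^2\,\mathbb E[Y(Y-1)]$. Lemma 3 with all $t_i=s$ again gives $u(\alpha)\le b_\alpha-c_\alpha/4$. The rest is unchanged.

**Optimality.** For a single type with exactly two children, capacity and survival probability both equal $1$.

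For the constant $4$, take a single type, small $a,s>0$ and a large integer $L$, with
$$\mathbb P(N=0)=a,\qquad\mathbb P(N=L)=as,\qquad\mathbb P(N=1)=1-a-as.$$
For each $r\in(0,s/(1+s))$ we have $Hr\ge r$ when $L$ is large. The survival probability is then at least $r$.

By (3), the energy to level $n$ is the value at $1$ of a composition of $n$ increasing maps
$$T(e)=\frac em+\frac{\mathbb E[Y(Y-1)]}{m^2},$$
where $Y\le N$ is a pruned litter size and $m=\mathbb EY\in(0,L]$. Fix $e_*$ with $1<e_*<4/(s(1+4a))$. We claim that $T(e)\ge e+\eta$ on $[1,e_*]$, for some $\eta>0$ independent of the pruning.

If $m\le1-a/2$, then $T(e)\ge e+a/2$. Otherwise put $t=s\,\mathbb E[(Y-1)_+\mid N=L]$. Then
$$m-1\le a(t-1),\qquad\mathbb E[Y(Y-1)]\ge at^2/s,$$
and in particular $t\ge1/2$. Since $t-1\le t^2/4$, we also have $m(m-1)\le at^2(1/4+a)$. Hence
$$T(e)-e=\frac{\mathbb E[Y(Y-1)]-e\,m(m-1)}{m^2}\ge\frac a{4L^2}\Big(\frac1s-e_*\Big(\frac14+a\Big)\Big)>0.$$
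This proves the claim.

For large $n$, every energy is therefore at least $e_*$, so the capacity is at most $1/e_*$. The product $re_*$ can be made arbitrarily close to $4$. ∎

## 3. Proof of Theorem B and Corollary B′

**Theorem B(a).** Mark each child $i$ independently with probability $t(y_i)$, and let $J$ count the marks. Its factorial moments are the $F_r$, and $h:=Ht(w)=\mathbb P(J\ge1)$. By Cauchy–Schwarz,
$$F_2^2\le\mathbb E(J-1)_+\cdot\mathbb E[J^2(J-1)]=(F_1-h)(F_3+2F_2).$$
So (R) gives $F_1-h\ge F_2/((K+2)(1+F_1))$. Also $h\le\min(1,F_1)\le2F_1/(1+F_1)$. When $h>0$, we obtain
$$\frac1h-\frac1{F_1}=\frac{F_1-h}{hF_1}\ge\frac{F_2}{(2K+4)F_1^2}.$$
This is (4) for the unpruned process, with $C=2K+4$. The arguments of Section 2 now apply.

**Theorem B(b).** Let $Y_\alpha$ be the variable whose variance appears in (1). Without pruning, Cauchy–Schwarz and (V) give
$$\mathbb EY_\alpha^2\le\sum_y\mathbb E_{\bar\alpha}[N\xi(y)]\frac{\theta(\alpha y)^2}{M(\bar\alpha,y)^2}\le K\sum_y\frac{\theta(\alpha y)^2}{M(\bar\alpha,y)}.$$
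So the energy is at most $K\mathcal R(\theta)$.

Under (D), every pruning satisfies $\mathbb P(Y_\alpha=0)\ge\delta$. Thus $(\mathbb EY_\alpha)^2\le(1-\delta)\mathbb EY_\alpha^2$, and
$$\operatorname{Var}Y_\alpha\ge\delta\,\mathbb EY_\alpha^2\ge\delta\sum_y\frac{\theta(\alpha y)^2}{M_\alpha(y)}.$$
Since $m_\pi\le m$, we get $\mathcal E_\pi(\theta)\ge\delta\mathcal R(\theta)$ for every pruning. Both bounds now follow from (2). ∎

**Corollary B′(a).** For two such processes with the same mean matrix, Theorem B shows that $u_A$ and $u'_A$ are comparable, uniformly in the starting point and in $A$. This settles survival.

Suppose $u_A(x)=u_X(x)$, and let $y$ be accessible from $x$. By (D), with positive probability some generation contains an individual of type $y$ while all its other members are childless. Therefore $u_A(y)=u_X(y)$. It follows that $u'_X\le Cu'_A$ on the accessible types, and Lemma 4 gives $u_A'(x)=u_X'(x)$.

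**Corollary B′(b).** For a flow on $\Gamma_n(X)$ and $k\le n$, Cauchy–Schwarz gives $\sum_{|\alpha|=k}\theta(\alpha)^2/m(\alpha)\ge1/\mathbb E_xZ_k$. Hence $\mathcal C_x(X)=0$.

**Corollary B′(c).** The expected number of individuals with path $\alpha$ is $\omega(\alpha)=\lambda^{|\alpha|}m(\alpha)$. So $u_A(x)\le\operatorname{cut}(\lambda)$ at parameter $\lambda$.

Suppose $\kappa=\operatorname{cut}(\lambda)>0$, and fix $n$. Set $g_L=\omega$ on the members of $\Gamma_n(A)$ of length at most $L$. On their proper prefixes set
$$g_L(\alpha)=\min\Big(\omega(\alpha),\sum_yg_L(\alpha y)\Big),$$
and set $g_L=0$ elsewhere. The increasing limit $g$ satisfies the same recursion for all of $\Gamma_n(A)$.

Let $\Pi$ consist of the first prefix at which $g=\omega$, along each member of $\Gamma_n(A)$. Before reaching $\Pi$ we have $g(\alpha)=\sum_yg(\alpha y)$. Hence $g((x))\ge\sum_\Pi\omega\ge\kappa$.

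Choose $L$ with $g_L((x))\ge\kappa/2$, and let $\theta$ split at each vertex in proportion to $g_L$. By induction,
$$\theta(\alpha)\le g_L(\alpha)/g_L((x))\le2\omega(\alpha)/\kappa.$$
For the matrix $\lambda'M$ with $\lambda'>\lambda$, this gives $\mathcal R(\theta)\le(2/\kappa)\sum_{k\ge0}(\lambda/\lambda')^k$, uniformly in $n$. Theorem B(b) gives survival at $\lambda'$. ∎

## 4. Proof of Theorem C

**Lemma 5.** *Consider two branching processes on $X$, with maps $H$ and $H'$. Let $\psi:[0,1]\to[0,1]$ be continuous and nondecreasing, with $\psi(0)=0$. If $H'(\psi\circ u)\ge\psi\circ Hu$ for all $u$, then $u'_A\ge\psi\circ u_A$ for all $A$.*

*Proof.* The functions $h_0=\mathbf 1_A$, $h_{n+1}=\max(\mathbf 1_A,Hh_n)$ increase to the probability $h$ of ever visiting $A$, and $H^kh\downarrow u_A$. Induction gives $h_n'\ge\psi\circ h_n$, hence $h'\ge\psi\circ h$. A second induction gives $(H')^kh'\ge\psi\circ H^kh$. ∎

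The germ order says that $H'\ge H$ on $[0,\varepsilon]^X$ for some $\varepsilon>0$. It implies $H'(\varepsilon u)\ge H(\varepsilon u)\ge\varepsilon Hu$. So Lemma 5 with $\psi(s)=\varepsilon s$, together with Lemma 4, recovers the germ order theorems of [H] and [BZ24].

**4 ⇒ 1 and 2.** Here $H_\mu u=\Phi_\mu\circ Pu$. The function $\psi$ is increasing, and Jensen's inequality gives
$$\Phi_\mu(P\psi(u))\ge\Phi_\mu(\psi(Pu))\ge\psi(\Phi_\nu(Pu)).$$
By Lemma 5, $u_A^\mu\ge\psi\circ u_A^\nu$, which proves 1. If $A$ is $\nu$-recurrent, then $u_A^\mu\ge\psi(\beta_\nu(1))>0$ everywhere. Lemma 4 shows that $A$ is $\mu$-recurrent.

Each of 1 and 2 clearly implies 3.

**3 ⇒ 4.** A *gadget* is a finite Markov chain with an initial law and a target set, such that the chain reaches an absorbing non-target state within a bounded number of steps. Its *value* is $(a,b)$, where $a$ and $b$ are the probabilities that the $\nu$-process and the $\mu$-process visit the target. Each process starts from one individual whose state has the initial law.

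Let $\mathcal K\subseteq[0,1]^2$ be the closure of the set of values. It contains $(0,0)$ and $(1,1)$. It is convex, because we may take the disjoint union of two gadgets and mix their initial laws. It is mapped into itself by $(a,b)\mapsto(\Phi_\nu(a),\Phi_\mu(b))$, because we may start from a new state whose transition law is the old initial law.

Define
$$\psi(a)=\min\{b:(a,b)\in\mathcal K\}.$$
This function is convex and lower semicontinuous on $[0,1]$, hence continuous. It satisfies $\psi(0)=0$ and $\psi\circ\Phi_\nu\le\Phi_\mu\circ\psi$. If 4 fails, then $\psi(a)=0$ for some $a>0$. So there are gadgets with first value at least $a/2$ and second value arbitrarily small.

Put $t_1=0$. Given $t_k$, choose a gadget of value $(a_k,b_k)$ with
$$a_k\ge a/2,\qquad\max_{j\le t_k}\Phi_\mu^{\circ j}(b_k)\le2^{-k}.$$
Then choose $t_{k+1}$ so that $t_{k+1}-t_k$ exceeds its absorption time.

Build a chain whose states are the pairs $(t,w)$ with $t_k\le t<t_{k+1}$ and $w$ in gadget $k$. The first coordinate increases by one at each step. The second follows gadget $k$ during this stage, and at time $t_{k+1}$ it is drawn from the initial law of gadget $k+1$. Let $A$ consist of all states whose second coordinate is a target.

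Start from any state $(t,w)$, and let $t_k>t$. The $\mu$-process visits $A$ in stage $k$ with probability $\Phi_\mu^{\circ(t_k-t)}(b_k)\le2^{-k}$. By Borel–Cantelli, $A$ is $\mu$-transient.

For the $\nu$-process this probability is at least $\Phi_\nu^{\circ(t_k-t)}(a/2)$, which tends to the survival probability $\beta_\nu(1)$. So $A$ is visited in infinitely many stages with probability at least $\beta_\nu(1)$. Thus $A$ is $\nu$-recurrent, and 3 fails.

Now assume the $k\log k$ condition on $\nu$.

**4 ⇒ 5.** We first show that $\psi$ can be chosen with $\psi(s)\ge cs$ for some $c>0$.

If $\bar\mu>\bar\nu$, take $\psi(s)=\varepsilon s$ with $\varepsilon$ small. Then $\Phi_\mu(\varepsilon s)\ge\bar\nu\varepsilon s\ge\varepsilon\Phi_\nu(s)$.

If $\bar\mu\le\bar\nu$, any $\psi$ as in 4 satisfies
$$\bar\nu^{\,n}\psi(\bar\nu^{-n})\ge\Phi_\mu^{\circ n}(\psi(\bar\nu^{-n}))\ge\psi(\Phi_\nu^{\circ n}(\bar\nu^{-n})).$$
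By the Kesten–Stigum theorem, the limit $W$ of $Z_n/\bar\nu^{\,n}$ for the $\nu$-process has mean one. So the right side tends to $\psi(1-\mathbb Ee^{-W})>0$. Since $\psi(s)/s$ is nondecreasing, it is bounded away from zero.

Thus $u_A^\mu\ge cu_A^\nu$ for every chain and set. Take the chain that stays at a state $o$ with probability $p$ and is otherwise absorbed elsewhere, with $A=\{o\}$. This gives 5.

**5 ⇒ 6.** By concavity, for $t\in[0,1]$ we have $t\le\beta_\mu(p)$ if and only if $\Phi_\mu(pt)\ge t$. The same holds for $\nu$. Let $\varepsilon=\min(c,\beta_\mu(1))$.

If $\Phi_\nu(s)\le s$, then $\Phi_\mu(\varepsilon s)\ge\varepsilon s\ge\varepsilon\Phi_\nu(s)$. Otherwise put $t=\Phi_\nu(s)$ and $p=s/t$. Then $t\le\beta_\nu(p)$, so $\varepsilon t\le\beta_\mu(p)$. This says $\Phi_\mu(\varepsilon s)\ge\varepsilon t$.

**6 ⇒ 4.** Take $\psi(s)=\varepsilon s$. ∎

**Example.** For a law with finite mean, put
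$$\kappa_\mu(s)=\bar\mu-\Phi_\mu(s)/s=\sum_{j\ge1}\mu((j,\infty))\big(1-(1-s)^j\big).$$
When $\bar\mu=\bar\nu$, condition 6 reads $\kappa_\mu(\varepsilon s)\le\kappa_\nu(s)$. Finite variance gives $\kappa(s)\asymp s$. Tails of order $j^{-\gamma}$, with $1<\gamma<2$, give $\kappa(s)\asymp s^{\gamma-1}$.

So all finite variance laws with a given mean have the same recurrent and transient sets, for every chain. Two laws with such power tails and equal means have this property exactly when their exponents agree. The germ order is antisymmetric, so it gives none of these equivalences.

## 5. Proof of Theorem D

We use one published result, [BBHZ, Theorem 1 in the arXiv version]:

> (∗) For a non-singular process, every $z\in\mathrm{Fix}$ and $y\in X$ satisfy $z(y)=1$ or $z(y)\le q(y,\{y\})$.

Suppose $y\in\Lambda(z)\setminus\Lambda(z')$. The two alternatives in (∗) split $\mathrm{Fix}$ into disjoint closed sets that separate $z$ from $z'$. So fixed points in the same component have the same $\Lambda$. We prove the converse in three steps.

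**Step 1: martingale limits.** For $z\in\mathrm{Fix}$, the product $\prod_{|v|=n}z(x_v)$ is a bounded martingale, as in [BZ24]. Let $U_z$ be its limit, so that $\mathbb E_xU_z=z(x)$. The variable $U_z$ is the product of the corresponding limits for the subtrees of the children. Hence, for $t>0$ and $z'\in\mathrm{Fix}$, both $x\mapsto\mathbb E_xU_z^t$ and $x\mapsto\mathbb E_x[U_zU_{z'}]$ are fixed points.

Let $y\in\Lambda(z)$. Then $\mathbb E_yU_z^t<1$, so (∗) gives $\mathbb E_yU_z^t\le q(y,\{y\})$. Letting $t\downarrow0$,
$$\mathbb P_y(U_z=0)\ge1-q(y,\{y\})>0.$$
The same lower bound holds for $\mathbb P_x(U_z=0\mid\mathcal F_n)$ whenever generation $n$ contains type $y$. By Lévy's law,
$$U_z=0\quad\text{almost surely on }\mathcal S(\{y\}),\qquad y\in\Lambda(z).\tag{5}$$

**Step 2: a Dirichlet problem.** Suppose $z\le z'$ and $\Lambda(z)=\Lambda(z')$. Put $Y=\{y:z(y)<1\}$, and let $\Delta\subseteq Y$ be finite. As in the truncation schemes of [BH19], we stop each line of descent when it leaves $\Delta$.

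Let $T$ be the tree of individuals whose whole path lies in $\Delta$. Let $\partial T$ be the set of individuals with type outside $\Delta$ whose strict ancestors all have types in $\Delta$. For $g\in[0,1]^X$ define
$$E_\Delta g(x)=\mathbb E_x\Big[\mathbf 1_{\{T\text{ finite}\}}\prod_{v\in\partial T}g(x_v)\Big].$$
In particular $E_\Delta g=g$ outside $\Delta$. Conditioning on the first litter gives $G(E_\Delta g)=E_\Delta g$ on $\Delta$. The map $E_\Delta$ is monotone. It is continuous by bounded convergence, because $\partial T$ is finite when $T$ is.

We claim that $E_\Delta z=z$ and $E_\Delta z'=z'$. If $T$ is infinite, König's lemma gives a ray that visits some $y\in\Delta$ infinitely often. Some individual of type $y$ then has infinitely many descendants of type $y$. Outside a null event this forces $q(y,\{y\})<1$, so $y\in\Lambda(z)=\Lambda(z')$. By (5), $U_z=U_{z'}=0$ almost surely when $T$ is infinite.

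If $T$ is finite, $U_z$ is the product of the limits for the subtrees rooted at $\partial T$. Given the stopped process, these limits are independent with means $z(x_v)$. Therefore $z(x)=\mathbb E_xU_z=E_\Delta z(x)$. The same argument applies to $z'$.

**Step 3: the curve.** Enumerate $X=\{w_1,w_2,\dots\}$ and put $\|g\|=\sum_i2^{-i}|g(w_i)|$. This norm metrizes the compact space $[0,1]^X$. By Step 2,
$$t\mapsto E_\Delta\big((1-t)z+tz'\big),\qquad0\le t\le1,$$
is a continuous nondecreasing curve from $z$ to $z'$.

For each $r\in[\|z\|,\|z'\|]$, this curve has exactly one point $\zeta_\Delta(r)$ of norm $r$. By monotonicity,
$$\|\zeta_\Delta(r)-\zeta_\Delta(r')\|=|r-r'|.$$
Let $\Delta$ increase to $Y$. By Arzelà–Ascoli, a subsequence of these reparametrized curves converges uniformly to a continuous nondecreasing curve $\zeta$ from $z$ to $z'$.

Continuity of $G$ gives $G(\zeta(r))=\zeta(r)$ on $Y$. Outside $Y$ we have $z=G(z)=1$, and $\zeta(r)\ge z$, so both sides equal $1$. Thus $\zeta$ lies in $\mathrm{Fix}$.

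If $\Lambda(z)=\Lambda(z')$ but $z,z'$ are not ordered, put $z''(x)=\mathbb E_x[U_zU_{z'}]$. This fixed point lies below both, and it equals $1$ exactly where both do. So $\Lambda(z'')=\Lambda(z)$, and we can join $z''$ to each of $z$ and $z'$.

**Proof of (a).** In the irreducible case a fixed point is either identically $1$ or everywhere below $1$. Hence $\Lambda(q)$ and $\Lambda(\tilde q)$ are both empty if $\tilde q=1$, and both equal $X$ otherwise. The curve from $q$ to $\tilde q$ attains every value in $[q(x),\tilde q(x)]$. No other value except $1$ occurs, by (∗) and the minimality of $q$ among fixed points.

**Proof of (b).** Let $z\in\mathrm{Fix}$. By (5), $z\le q(\cdot,A)$ for every finite $A\subseteq\Lambda(z)$. These vectors are fixed points and decrease as $A$ grows. Since $\mathrm{Fix}$ is finite, there is a least one, $z'=q(\cdot,A_0)$.

For $y\in\Lambda(z)$ we have $z'(y)\le q(y,\{y\})<1$. Together with $z\le z'$, this gives $\Lambda(z')=\Lambda(z)$. So $z$ and $z'$ lie in the same component of a finite set, and $z=z'$. ∎
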